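\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\subs}[1]{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.\ #1}\ }

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\title{On the monodromy conjecture for rational functions}
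\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the monodromy conjecture for rational functions in dimension $n$, even with an arbitrary regular top form as amplitude, is equivalent to the classical monodromy conjecture in dimension $n$. We attach to a rational function a polynomial whose negative and positive roots give exactly its monodromy eigenvalues at zero and at infinity. For this polynomial the strong monodromy conjecture holds for the remarkable numbers of every rational function, and for all poles in the case of plane curves and of hyperplane arrangements. The main step is a specialization formula for nearby cycles that allows exponents of both signs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x$ be a point of a smooth irreducible complex variety $X$ of dimension $n$. Let $h=f/g$, where $f$ and $g$ are nonzero regular functions, coprime at $x$, with $(fg)(x)=0$. If $g$ is a unit, the roots of the Bernstein--Sato polynomial of $h$ exponentiate to its monodromy eigenvalues, by the theorem of Malgrange and Kashiwara. The monodromy conjecture of Igusa, Denef and Loeser says that the poles of the motivic zeta function exponentiate to eigenvalues too, and its strong form says that they are roots.

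Less is known when $h$ has points of indeterminacy. \v Cmrlec, Kurokboev, Shi and Zuo \cite{CKSZ} found a combinatorial set of poles of the zeta function of $h$, given by its \emph{remarkable numbers}. They formulated a monodromy conjecture for $h$ and left it open, even for these poles. They also showed that its strong form is false, already in the plane, for the Bernstein--Sato polynomials of \cite{Ta23} and \cite{AGLN}.

Here we prove their conjecture for remarkable numbers in all dimensions, in a strong form with a different polynomial. We also show that any counterexample to the full conjecture would give a counterexample to the classical one, on the same variety and at the same point.

\subs{Zeta functions and monodromy.}\label{setup}
We allow a nonzero regular $n$-form $\omega$ as part of the data. Near $x$ write $\omega=u\,\omega_0$ with $\omega_0$ nowhere zero. When $u$ is a unit we drop $\omega$ from the notation.

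Let $\rho:Y\to X$ be a log resolution of $fgu$ that is an isomorphism where $fgu\ne0$. Denote by $E_j$, $j\in S$, the components of the total transform and by $E_I^\circ$, $I\subset S$, its open strata. Put $N_j=\ord_{E_j}h$ and $\nu_j^\omega=1+\ord_{E_j}\rho^*\omega$. The local motivic and topological zeta functions are
\begin{align*}
Z^{\mot}_{h,\omega,x}(T)&=\sum_{I\subset S}[E_I^\circ\cap\rho^{-1}(x)]\prod_{j\in I}\frac{(\LL-1)\LL^{-\nu_j^\omega}T^{N_j}}{1-\LL^{-\nu_j^\omega}T^{N_j}},\\
Z^{\mathrm{top}}_{h,\omega,x}(s)&=\sum_{I\subset S}\chi(E_I^\circ\cap\rho^{-1}(x))\prod_{j\in I}\frac1{N_js+\nu_j^\omega},
\end{align*}
cf.\ \cite{VZG,CKSZ}. Motivic poles are taken in the variable $s$, with $T=\LL^{-s}$, in the sense of \cite[\S2]{CKSZ}. The integers $N_j$ have either sign, and so do the poles.

For $y\in f^{-1}(0)$ the Milnor fiber of $(h,\omega)$ at $y$ is
\[
M_y=\{z\in B_\varepsilon(y)\mid (fgu)(z)\neq0,\ h(z)=t\},\qquad 0<|t|\ll\varepsilon\ll1.
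\]
For $u=1$ this is the Milnor fiber of a meromorphic germ introduced in \cite{GLM}. Let $\Eig_x(h,\omega)$ be the set of numbers that are monodromy eigenvalues on $H^*(M_y,\C)$ for points $y$ arbitrarily close to $x$, with $y=x$ allowed. The set $\Eig_x(h^{-1},\omega)$ records the monodromy of $h$ at infinity.

\begin{definition}\label{defMC}
The pair $(h,\omega)$ \emph{satisfies the monodromy conjecture at $x$} if, for every pole $\theta$ of its zeta function, $e^{2\pi i\theta}$ lies in $\Eig_x(h,\omega)$ when $\theta<0$ and in $\Eig_x(h^{-1},\omega)$ when $\theta>0$.
\end{definition}

For $g=u=1$ this is the classical conjecture. For $u=1$ it is the conjecture stated at the end of \cite[\S1]{CKSZ}.

\begin{theorem}\label{ThmA}
Use either the motivic or the topological zeta function throughout.
\begin{enumerate}
\item If the regular functions $f^{p_1}g^{p_2}u^{p_3}$ satisfy the classical monodromy conjecture at $x$ for all $p_1,p_2,p_3\in\Z_{>0}$, then $(h,\omega)$ satisfies the monodromy conjecture at $x$.
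\item For each $n$, the monodromy conjecture for all pairs $(h,\omega)$ in dimension $n$ is equivalent to the classical monodromy conjecture in dimension $n$.
\end{enumerate}
\end{theorem}

\subs{A Bernstein--Sato polynomial.}
Let $B_{F,x}\subset\C[s_1,s_2,s_3]$ be the local Bernstein--Sato ideal of $F=(f,g,u)$, and let $G$ be the greatest common divisor of its elements.

\begin{definition}
We denote by $\beta_{h,\omega,x}(s)$ the monic polynomial proportional to $G(s,-s,1)$.
\end{definition}

We will see that $G(s,-s,1)\ne0$. The ideal $B_{F,x}$ is unchanged when $f,g,u$ are multiplied by units, so $\beta_{h,\omega,x}$ depends only on $(h,\omega)$. If $g=u=1$, it is the usual local Bernstein--Sato polynomial of $f$.

\begin{theorem}\label{ThmB}
The roots of $\beta=\beta_{h,\omega,x}$ are nonzero rational numbers, and
\[
\{e^{2\pi i\theta}\mid\beta(\theta)=0,\ \theta<0\}=\Eig_x(h,\omega),\qquad
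\{e^{2\pi i\theta}\mid\beta(\theta)=0,\ \theta>0\}=\Eig_x(h^{-1},\omega).
\]
\end{theorem}

Thus the assertion that all poles are roots of $\beta_{h,\omega,x}$ is a strong form of the monodromy conjecture.

\subs{Remarkable numbers, plane curves, and arrangements.}
If $\vartheta$ is a remarkable number of $\operatorname{div}(h)$ at $x$, of either sign, then $-\vartheta$ is a pole of $Z^{\mot}_{h,x}$, see \cite[\S3]{CKSZ}.

\begin{theorem}\label{ThmC}
If $\vartheta$ is a remarkable number of $\operatorname{div}(h)$ at $x$, then $\beta_{h,x}(-\vartheta)=0$. In particular, the monodromy conjecture holds for the remarkable numbers of every rational function.
\end{theorem}

\begin{theorem}\label{ThmD}
Assume that $n=2$, or that $X=\mathbb A^n$ and $fgu$ is a product of polynomials of degree one. Then every pole of $Z^{\mot}_{h,\omega,x}$ is a root of $\beta_{h,\omega,x}$. In particular, $(h,\omega)$ satisfies the monodromy conjecture at $x$.
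\end{theorem}

\subs{Relation to earlier work.}
Gonz\'alez Villa and Lemahieu \cite{GVL} proved a monodromy conjecture for plane meromorphic germs, for a differently defined topological zeta function. As noted in \cite[\S6]{CKSZ}, their argument also addresses the eigenvalue statement for $Z^{\mot}_{h,x}$ when $n=2$. Takeuchi \cite{Ta23} proved a theorem of Malgrange--Kashiwara type for his polynomials. The advantage of $\beta_{h,x}$ over these is that it satisfies Theorems \ref{ThmC} and \ref{ThmD}. The idea of restricting the Bernstein--Sato ideal of $(f,g)$ to an antidiagonal line comes from \cite{AGLN}.

For regular functions, the conjecture for remarkable numbers is due to Budur, Shi and Zuo \cite{BSZ}. The version for tuples is in the appendix of \cite{CKSZ}, and the case of arrangements is in \cite{DY}. We use the last two results as input. Budur \cite{Bud15} reduced the topological monodromy conjecture for tuples to that for single functions, and Proposition \ref{tuples} adapts his argument.

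Our contribution is the passage from a tuple $F$ to a monomial $F^{\bm m}$ with exponents of both signs. For positive exponents, Budur, Liu, Saumell and Wang \cite{BLSW} showed that $\lambda$ is an eigenvalue of $F^{\bm m}$ exactly when $\lambda^{\bm m}$ lies in the monodromy support of $F$. This fails for mixed signs, since the support can contain the whole curve $\{\lambda^{\bm m}\}$, see Example \ref{ex1}. Theorem \ref{spec} identifies the components of the support that govern the monodromy at zero, and shows that their contributions cannot cancel.

We do not prove the classical monodromy conjecture. Theorem \ref{ThmA} is a reduction to it, whereas Theorems \ref{ThmB}, \ref{ThmC} and \ref{ThmD} are unconditional.

\section{Preliminary material}

\subs{Notation.}\label{notation}
Let $F=(f_1,\dots,f_r)$ be a tuple of nonzero regular functions on $X$ whose product vanishes at $x$. Let $D$ be the zero locus of the product and $U=X\setminus D$. Fix a log resolution $\rho:Y\to X$ of $D$ that is an isomorphism over $U$. For the components $E_j$, $j\in S$, of $\rho^{-1}(D)$ put
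\[
\bm N_j=(\ord_{E_j}f_1,\dots,\ord_{E_j}f_r)\in\N^r\setminus\{\bm0\},\qquad \nu_j=1+\ord_{E_j}K_{Y/X}.
\]
For $\bm m\in\Z^r$, $\lambda\in\C^*$ and $\bm t\in(\C^*)^r$ we write
\[
F^{\bm m}=\prod_if_i^{m_i},\qquad \lambda^{\bm m}=(\lambda^{m_1},\dots,\lambda^{m_r}),\qquad \bm t^{\bm m}=\prod_it_i^{m_i}.
\]
We also set $\bm1=(1,\dots,1)$ and $\Exp(\bm s)=(e^{2\pi is_1},\dots,e^{2\pi is_r})$. The introduction corresponds to
\begin{equation}\label{std}
F=(f,g,u),\qquad \bm m=(1,-1,0),\qquad \bm k=(0,0,1),
\end{equation}
so that $h=F^{\bm m}$ and $\omega=F^{\bm k}\omega_0$.

\subs{Perverse sheaves.}
For a constructible complex $P$ on $X$, let $\chi(P)$ be the function $y\mapsto\sum_i(-1)^i\dim\mathcal H^i(P)_y$. Supports are always closed. The following standard fact was used for nearby cycles by Denef \cite{De93}.

\begin{lemma}\label{perv}
If $P$ is perverse, then $\Supp P$ is the closure of $\{y\mid\chi(P)(y)\ne0\}$.
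\end{lemma}
\begin{proof}
The function $\chi(P)$ vanishes outside $\Supp P$. Let $W$ be an irreducible component of $\Supp P$. On a dense Zariski open subset of $W$, the complex $P$ is a nonzero local system placed in degree $-\dim W$. Hence $\chi(P)\neq0$ there.
\end{proof}

\subs{Nearby cycles.}
For $\bm m\in\Z^r$ let $\iota:U\to X\times\mathbb A^1$ be the graph of $F^{\bm m}$, and let $t$ be the coordinate on $\mathbb A^1$. Define a complex on $X=X\times\{0\}$ by
\[
\psi_{\bm m}=\psi_t(R\iota_*\C_U)[n-1].
\]
This construction of nearby cycles for rational functions is known, cf.\ \cite{Rai,NT}. The map $\iota$ is an affine immersion, so $R\iota_*\C_U[n]$ is perverse, and hence so is $\psi_{\bm m}$. Its generalized eigensheaves $\psi_{\bm m,\lambda}$ under the monodromy are direct summands, so they are perverse too.

Up to the shift, the stalk of $\psi_{\bm m}$ at $y$ computes the cohomology of $B_\varepsilon(y)\cap U\cap\{F^{\bm m}=t\}$, with its monodromy. Set
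\[
\Eig_x(\bm m)=\{\lambda\in\C^*\mid x\in\Supp\psi_{\bm m,\lambda}\}.
\]
If all $m_i>0$, this is the usual set of monodromy eigenvalues of the regular function $F^{\bm m}$ near $x$. In the situation \eqref{std},
\[
\Eig_x(\bm m)=\Eig_x(h,\omega),\qquad \Eig_x(-\bm m)=\Eig_x(h^{-1},\omega).
\]

\subs{Bernstein--Sato ideals.}\label{BSsub}
Let $\mathscr D$ be the ring of germs at $x$ of holomorphic differential operators. For $\bm v\in\Z^r$ put
\[
\mathcal M_{\bm v}=\mathscr D[\bm s]\,F^{\bm s+\bm v}\subset\mathcal O_{X,x}[(f_1\cdots f_r)^{-1}][\bm s]\,F^{\bm s}.
\]
The ideal $B_{F,x}\subset\C[\bm s]$ is the annihilator of $\mathcal M_{\bm0}/\mathcal M_{\bm1}$. We write $V(B_{F,x})\subset\C^r$ for its zero locus. For $\bm t\in(\C^*)^r$, let $L_{\bm t}$ be the pullback under $F:U\to(\C^*)^r$ of the rank one local system with monodromies $t_1,\dots,t_r$. The next theorem collects results of Sabbah, Gyoja, Maisonobe, Budur, and Budur--van der Veer--Wu--Zhou.

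\begin{theorem}[see {\cite[\S1]{BVWZ}}]\label{BS}\
\begin{enumerate}
\item The ideal $B_{F,x}$ is nonzero. Each component of $V(B_{F,x})$ of codimension one is a hyperplane $\{\bm a\cdot\bm s+c=0\}$, with $\bm a\in\N^r$ primitive and $c\in\Q_{>0}$. Every other component has a $\Z^r$-translate contained in one of these hyperplanes.
\item A point $\bm t$ lies in $\Exp V(B_{F,x})$ if and only if $H^*(B_\varepsilon(y)\cap U,L_{\bm t})\ne0$ for points $y\in D$ arbitrarily close to $x$, where $B_\varepsilon(y)$ is a sufficiently small ball.
\end{enumerate}
\end{theorem}

Let $\pi:X^{\mathrm{lc}}\to X$ be the log canonical model of $(X,D)$. By a \emph{boundary divisor at $x$} we mean a component $Q$ of $\pi^{-1}(D)$ with $x\in\pi(Q)$. This notion depends only on $D$. With $\nu_Q=1+\ord_QK_{X^{\mathrm{lc}}/X}$, the hyperplane of $Q$ for the tuple $F$ is
\[
H_Q=\Bigl\{\sum_i\ord_Q(f_i)\,s_i+\nu_Q=0\Bigr\}.
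\]
We use the same symbol for a real hyperplane and for its complexification.

\begin{theorem}[{\cite[Theorems A.4 and A.5]{CKSZ}}]\label{lc}
Every remarkable hyperplane of $F$ at $x$ is $H_Q$ for some boundary divisor $Q$ at $x$. For every boundary divisor $Q$ at $x$, the hyperplane $H_Q$ is a component of $V(B_{F,x})$.
\end{theorem}

\subs{Polar hyperplanes.}
The multivariable zeta functions $Z^{\mot}_{F,x}(\bm T)$ and $Z^{\mathrm{top}}_{F,x}(\bm s)$ are given by the formulas of \ref{setup}, with $T^{N_j}$, $N_js$, $\nu_j^\omega$ replaced by $\bm T^{\bm N_j}$, $\bm N_j\cdot\bm s$, $\nu_j$. We write $Z_{F,x}$ for either one. Its polar hyperplanes are among the $\{\bm N_j\cdot\bm s+\nu_j=0\}$. We need two facts about them.
\begin{itemize}
\item[(P1)] The function $Z_{F,x}$ can be written with a denominator whose factors all belong to polar hyperplanes. In the motivic case the factors are $1-\LL^{-c}\bm T^{\bm d}$, where $c>0$ and $\{\bm d\cdot\bm s+c=0\}$ is polar.
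\item[(P2)] Suppose $r\geq2$ and $\{\bm N_j\cdot\bm s+\nu_j=0\}$ is polar. The directions of those $\bm p\in\Z_{>0}^r$ for which $-\nu_j/(\bm N_j\cdot\bm p)$ is a pole of $Z_{F^{\bm p},x}$ are dense in $\R_{>0}^r/\R_{>0}$.
\end{itemize}
For the motivic zeta function these are \cite[Lemma 2.19 and Corollary 2.25]{CKSZ}, over the coefficient ring used there to define poles. For the topological zeta function, write it in lowest terms. This gives (P1). Then (P2) follows by choosing rational points of the hyperplane outside the zero locus of the numerator.

\begin{lemma}\label{poles}
In the situation \eqref{std}, let $\theta$ be a pole of $Z_{h,\omega,x}$. Then $\theta\bm m+\bm k$ lies on a polar hyperplane $\{\bm N_j\cdot\bm s+\nu_j=0\}$ of $Z_{F,x}$, and $\theta\,(\bm N_j\cdot\bm m)<0$.
\end{lemma}
\begin{proof}
We have $N_j=\bm N_j\cdot\bm m$ and $\nu_j^\omega=\nu_j+\bm N_j\cdot\bm k$. So $Z_{h,\omega,x}$ is obtained from $Z_{F,x}$ by the substitution $T_i=\LL^{-k_i}T^{m_i}$, respectively $\bm s=s\bm m+\bm k$. Apply it to the expression in (P1). A motivic denominator becomes $1-\LL^{-c-\bm d\cdot\bm k}T^{\bm d\cdot\bm m}$, and a topological one becomes $(\bm d\cdot\bm m)s+c+\bm d\cdot\bm k$. Here $c+\bm d\cdot\bm k>0$, because $\bm d,\bm k\in\N^r$.

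If $\bm d\cdot\bm m=0$, the factor is a unit of the coefficient ring. Otherwise it can only produce the pole $-(c+\bm d\cdot\bm k)/(\bm d\cdot\bm m)$. Both assertions follow.
\end{proof}

\section{Specialization of nearby cycles}

We keep the notation of \ref{notation}. The first step is a formula of A'Campo type, cf.\ \cite{AC,GLM}. We include the proof because one fixed resolution has to serve for all $\bm m$, although $F^{\bm m}\circ\rho$ may still have points of indeterminacy.

\begin{lemma}\label{acampo}
For all $\bm m\in\Z^r$, $\lambda\in\C^*$ and $y\in X$,
\[
\chi(\psi_{\bm m,\lambda})(y)=(-1)^{n-1}\sum_{\substack{j\in S,\ \bm N_j\cdot\bm m>0\\ \lambda^{\bm N_j\cdot\bm m}=1}}\chi(E_j^\circ\cap\rho^{-1}(y)).
\]
\end{lemma}
\begin{proof}
Define $\psi^Y_{\bm m}$ on $Y$ by means of the graph $U\to Y\times\mathbb A^1$. Nearby cycles commute with proper direct images, so $\psi_{\bm m,\lambda}=R\rho_*\psi^Y_{\bm m,\lambda}$. Thus $\chi(\psi_{\bm m,\lambda})(y)$ is the integral of $\chi(\psi^Y_{\bm m,\lambda})$ over $\rho^{-1}(y)$ with respect to the Euler characteristic.

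Let $z\in E_I^\circ$ and put $d_j=\bm N_j\cdot\bm m$. If $d_j\le0$ for all $j\in I$, then $|F^{\bm m}|$ is bounded away from zero near $z$, and the stalk of $\psi^Y_{\bm m}$ at $z$ vanishes.

Otherwise choose analytic coordinates at $z$ with $E_j=\{z_j=0\}$ and $F^{\bm m}=\prod_{j\in I}z_j^{d_j}$. The local Milnor fiber is the product of a polydisc, a nonempty convex set in the variables $\log|z_j|$, and a fiber of the homomorphism
\[
(S^1)^I\to S^1,\qquad (w_j)\mapsto\prod_jw_j^{d_j}.
\]
That fiber consists of $d=\gcd(d_j\mid j\in I)$ tori of dimension $|I|-1$. The monodromy is a translation permuting them cyclically. Hence the cohomology is $\C[\Z/d]\otimes H^*((S^1)^{|I|-1})$, and the monodromy acts through the regular representation on the first factor.

The Euler characteristic of the $\lambda$-eigenspace is therefore $1$ if $|I|=1$ and $\lambda^d=1$, and $0$ otherwise. The shift in the definition of $\psi_{\bm m}$ gives the sign.
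\end{proof}

By Lemmas \ref{perv} and \ref{acampo}, the set $\Eig_x(\bm m)$ consists of roots of unity and is stable under $\lambda\mapsto\lambda^{-1}$.

\subs{Monodromy tori.}
Let $\mathbb T_j=\{\bm t\in(\C^*)^r\mid\bm t^{\bm N_j}=1\}$, and let $\mathcal T$ be the finite set of connected components of the groups $\mathbb T_j$, $j\in S$. Each $\tau\in\mathcal T$ has the form $\{\bm t^{\bm a_\tau}=\zeta\}$, for a unique primitive vector $\bm a_\tau\in\N^r$ and a root of unity $\zeta$. If $\tau\subset\mathbb T_j$, then $\tau$ is a component of $\mathbb T_j$, and $\bm N_j$ is a positive multiple of $\bm a_\tau$. Put
\[
e_\tau(y)=(-1)^{n-1}\sum_{j:\ \tau\subset\mathbb T_j}\chi(E_j^\circ\cap\rho^{-1}(y)).
\]
Up to sign, this is the order along $\tau$ of Sabbah's multivariable monodromy zeta function at $y$, see \cite{Sab}.

\begin{definition}
We call $\tau\in\mathcal T$ a \emph{monodromy torus at $x$} if $e_\tau$ does not vanish identically on any neighborhood of $x$.
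\end{definition}

\begin{theorem}\label{spec}\
\begin{enumerate}
\item For each $\tau\in\mathcal T$ there is a perverse sheaf $P_\tau$ on $X$ with $\chi(P_\tau)=e_\tau$.
\item For all $\bm m\in\Z^r$ and $\lambda\in\C^*$, the perverse sheaves
\[
\psi_{\bm m,\lambda}\qquad\text{and}\qquad\bigoplus_{\tau\ni\lambda^{\bm m},\ \bm a_\tau\cdot\bm m>0}P_\tau
\]
have the same local Euler characteristics and the same support.
\item We have $\lambda\in\Eig_x(\bm m)$ if and only if $\lambda^{\bm m}$ lies on a monodromy torus $\tau$ at $x$ with $\bm a_\tau\cdot\bm m>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The condition $\lambda^{\bm N_j\cdot\bm m}=1$ says that $\lambda^{\bm m}\in\mathbb T_j$. In that case exactly one component $\tau$ of $\mathbb T_j$ contains $\lambda^{\bm m}$, and $\bm N_j\cdot\bm m$ has the sign of $\bm a_\tau\cdot\bm m$. Regrouping the sum in Lemma \ref{acampo} gives
\begin{equation}\label{regroup}
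\chi(\psi_{\bm m,\lambda})=\sum_{\tau\ni\lambda^{\bm m},\ \bm a_\tau\cdot\bm m>0}e_\tau .
\end{equation}

Fix $\tau\in\mathcal T$. Its torsion points are Zariski dense in it, so one of them lies on no other member of $\mathcal T$. Write this point as $\xi^{\bm p}$, with $\xi$ a root of unity and $\bm p\in\Z^r$. After adding a multiple of the order of $\xi$ to each $p_i$, we may assume $\bm p\in\Z_{>0}^r$. Then $\bm a_\tau\cdot\bm p>0$, and \eqref{regroup} reduces to $\chi(\psi_{\bm p,\xi})=e_\tau$. So $P_\tau=\psi_{\bm p,\xi}$ satisfies (1).

Now \eqref{regroup} says that the two sheaves in (2) have the same local Euler characteristics. Both are perverse, so they have the same support by Lemma \ref{perv}. By the same lemma, $x\in\Supp P_\tau$ if and only if $\tau$ is a monodromy torus at $x$. The support of a direct sum is the union of the supports, and (3) follows.
\end{proof}

\begin{corollary}\label{eig}
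In the situation \eqref{std}, let $H=\{\bm a\cdot\bm s+c=0\}$, with $\bm a\in\N^3\setminus\{\bm0\}$ and $c\in\Q_{>0}$, be such that $\Exp(H)$ is a monodromy torus at $x$. Suppose $\theta\bm m+\bm k\in H$. Then $\theta$ is a nonzero rational number. Moreover $e^{2\pi i\theta}$ lies in $\Eig_x(h,\omega)$ if $\theta<0$, and in $\Eig_x(h^{-1},\omega)$ if $\theta>0$.
\end{corollary}
\begin{proof}
We have $\theta\,(\bm a\cdot\bm m)=-c-\bm a\cdot\bm k<0$, which gives the first claim. Put $\tau=\Exp(H)$ and $\lambda=e^{2\pi i\theta}$. Then $\lambda^{\bm m}=\Exp(\theta\bm m+\bm k)\in\tau$, and $\bm a$ is a positive multiple of $\bm a_\tau$.

If $\theta<0$, then $\bm a_\tau\cdot\bm m>0$, so $\lambda\in\Eig_x(\bm m)$ by Theorem \ref{spec}. If $\theta>0$, then $\bm a_\tau\cdot(-\bm m)>0$ and $(\lambda^{-1})^{-\bm m}\in\tau$. So $\lambda^{-1}$, and hence also $\lambda$, lies in $\Eig_x(-\bm m)$.
\end{proof}

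\section{Roots and eigenvalues}

The next statement is essentially contained in \cite{BLSW} and \cite{BVWZ}.

\begin{proposition}\label{tori}
The monodromy tori at $x$ are exactly the sets $\Exp(H)$, where $H$ runs through the hyperplanes contained in $V(B_{F,x})$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the union of the monodromy tori at $x$, and let $\Sigma'=\Exp V(B_{F,x})$. By Theorem \ref{BS}(1), $\Sigma'$ is the union of the sets $\Exp(H)$. So both $\Sigma$ and $\Sigma'$ are finite unions of torsion translates of subtori of codimension one. It suffices to show that they contain the same torsion points.

Write a torsion point as $\bm t=\xi^{\bm p}$ with $\bm p\in\Z^r_{>0}$. Then $L_{\bm t}$ is pulled back from $\C^*$ by the regular function $F^{\bm p}$. For $y\in D$, the Wang sequence of the Milnor fibration shows that $H^*(B_\varepsilon(y)\cap U,L_{\bm t})\ne0$ if and only if $\xi^{-1}$ is a monodromy eigenvalue of $F^{\bm p}$ at $y$. By Theorem \ref{BS}(2), $\bm t\in\Sigma'$ if and only if $\xi\in\Eig_x(\bm p)$. Since $\bm a_\tau\cdot\bm p>0$ for every $\tau$, this is equivalent to $\bm t\in\Sigma$ by Theorem \ref{spec}(3).
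\end{proof}

A torus $\tau$ with $\bm a_\tau\cdot\bm m>0$ accounts for $\bm a_\tau\cdot\bm m$ eigenvalues, whereas a hyperplane above it gives only one root. To obtain all eigenvalues we need enough parallel hyperplanes in $V(B_{F,x})$.

\begin{lemma}\label{translate}
Let $H=\{\bm a\cdot\bm s+c=0\}$ with $\bm a\in\N^r\setminus\{\bm0\}$, and let $\bm m\in\{-1,0,1\}^r$ satisfy $\bm a\cdot\bm m\ne0$. If $H+\bm v\subset V(B_{F,x})$ for some $\bm v\in\Z^r$, then $H+l\bm m\subset V(B_{F,x})$ for some $l\in\Z$.
\end{lemma}
\begin{proof}
Let $\mathcal N_{\bm v}$ be the localization of $\mathcal M_{\bm v}$ at the prime ideal of $H$ in $\C[\bm s]$. We order $\Z^r$ coordinatewise, so that $\bm v\le\bm w$ implies $\mathcal N_{\bm w}\subset\mathcal N_{\bm v}$. Call $\bm v$ \emph{good} if $H+\bm v\not\subset V(B_{F,x})$.

The $\mathscr D[\bm s]$-module $\mathcal M_{\bm v}/\mathcal M_{\bm v+\bm1}$ is cyclic, and its annihilator in $\C[\bm s]$ is $\{b(\bm s+\bm v)\mid b\in B_{F,x}\}$. Hence $\bm v$ is good if and only if $\mathcal N_{\bm v}=\mathcal N_{\bm v+\bm1}$. In particular,
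\begin{equation}\label{cube}
\mathcal N_{\bm w}=\mathcal N_{\bm v}\qquad\text{if $\bm v$ is good and }\bm v\le\bm w\le\bm v+\bm1.
\end{equation}

Only finitely many hyperplanes lie in $V(B_{F,x})$. So there is $C>0$ such that every $\bm v$ with $|\bm a\cdot\bm v|>C$ is good. Two lattice points of $\{\bm a\cdot\bm v>C\}$ can be joined to their coordinatewise maximum by increasing unit steps, and these steps stay in the half-space. By \eqref{cube}, $\mathcal N_{\bm v}$ has a constant value $\mathcal N^+$ on this half-space. Using the coordinatewise minimum, we see likewise that it has a constant value $\mathcal N^-$ on $\{\bm a\cdot\bm v<-C\}$. Comparing any $\bm v$ with $\bm v\pm q\bm1$ for $q\gg0$, we get
\[
\mathcal N^+\subset\mathcal N_{\bm v}\subset\mathcal N^-\qquad\text{for all }\bm v\in\Z^r.
\]

Suppose that $l\bm m$ is good for every $l\in\Z$. Write $\bm m=\bm m^+-\bm m^-$ with $\bm m^\pm\in\{0,1\}^r$. Since $l\bm m+\bm m^+=(l+1)\bm m+\bm m^-$, two applications of \eqref{cube} give $\mathcal N_{l\bm m}=\mathcal N_{(l+1)\bm m}$. As $\bm a\cdot\bm m\ne0$, the points $l\bm m$ visit both half-spaces. Therefore $\mathcal N^+=\mathcal N^-$. All the $\mathcal N_{\bm v}$ then coincide, so every $\bm v$ is good. This contradicts the hypothesis.
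\end{proof}

\subs{Proof of Theorem \ref{ThmB}.}
We are in the situation \eqref{std}. The irreducible factors of $G$ are the equations $\bm a\cdot\bm s+c$ of the hyperplanes in $V(B_{F,x})$. Under $\bm s=s\bm m+\bm k$ such a factor becomes $(\bm a\cdot\bm m)s+\bm a\cdot\bm k+c$, whose constant term is positive. Hence $\beta$ is well defined, and
\begin{equation}\label{roots}
\beta(\theta)=0\iff\theta\bm m+\bm k\text{ lies on a hyperplane contained in }V(B_{F,x}).
\end{equation}
Proposition \ref{tori} and Corollary \ref{eig} show that the roots are nonzero rational numbers, and they give both inclusions ``$\subset$''.

Conversely, let $\lambda=e^{2\pi i\theta}\in\Eig_x(\bm m)$, with $\theta\in\Q$. By Theorem \ref{spec}, $\lambda^{\bm m}$ lies on a monodromy torus $\tau$ at $x$ with $\bm a_\tau\cdot\bm m>0$. Let $H$ be the hyperplane through $\theta\bm m+\bm k$ with normal vector $\bm a_\tau$, so that $\Exp(H)=\tau$. By Proposition \ref{tori}, $\tau=\Exp(H')$ for a hyperplane $H'\subset V(B_{F,x})$. The constant terms in the equations of $H$ and $H'$ differ by an integer. Since $\bm a_\tau$ is primitive, $H'$ is a $\Z^3$-translate of $H$.

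Lemma \ref{translate} now gives $l\in\Z$ with $H+l\bm m\subset V(B_{F,x})$. By \eqref{roots}, $\theta+l$ is a root of $\beta$. It is negative, because $\bm a_\tau\cdot\bm m>0$ and the corresponding factor of $\beta$ has positive constant term. This proves the first equality.

If $\lambda=e^{2\pi i\theta}\in\Eig_x(-\bm m)$, apply Theorem \ref{spec} to $\lambda^{-1}\in\Eig_x(-\bm m)$. It gives a monodromy torus $\tau\ni\lambda^{\bm m}$ with $\bm a_\tau\cdot\bm m<0$. The same argument then produces a positive root $\theta+l$. \hfill$\Box$

\section{Poles of zeta functions}

\begin{proposition}\label{tuples}
Let $r\geq2$, and suppose that $F^{\bm p}$ satisfies the classical monodromy conjecture at $x$ for every $\bm p\in\Z^r_{>0}$. Then $\Exp(H)$ is a monodromy torus at $x$ for every polar hyperplane $H$ of $Z_{F,x}$.
\end{proposition}
\begin{proof}
Write $H=\{\bm N_j\cdot\bm s+\nu_j=0\}$, and suppose that $\Exp(H)$ is not a monodromy torus at $x$. The preimage under $\Exp$ of the union $\Sigma$ of the monodromy tori at $x$ is a locally finite union of hyperplanes, none of which is $H$. Hence
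\[
\Omega=(H\cap\R_{<0}^r)\setminus\Exp^{-1}(\Sigma)
\]
is a nonempty open subset of $H\cap\R^r$. The map $\bm p\mapsto-\nu_j\bm p/(\bm N_j\cdot\bm p)$ is a homeomorphism from $\R^r_{>0}/\R_{>0}$ onto $H\cap\R^r_{<0}$.

By (P2), there is $\bm p\in\Z^r_{>0}$ such that $\theta=-\nu_j/(\bm N_j\cdot\bm p)$ is a pole of $Z_{F^{\bm p},x}$ and $\theta\bm p\in\Omega$. By hypothesis $e^{2\pi i\theta}\in\Eig_x(\bm p)$. Theorem \ref{spec}(3) then gives $\Exp(\theta\bm p)\in\Sigma$, a contradiction.
\end{proof}

\subs{Proof of Theorem \ref{ThmA}.}
Take $F$, $\bm m$, $\bm k$ as in \eqref{std}, and let $\theta$ be a pole of $Z_{h,\omega,x}$. By Lemma \ref{poles}, $\theta\bm m+\bm k$ lies on a polar hyperplane $H$ of $Z_{F,x}$. By Proposition \ref{tuples}, $\Exp(H)$ is a monodromy torus at $x$. Corollary \ref{eig} now proves (1). One implication of (2) follows from (1), and the other is the case $g=u=1$. \hfill$\Box$

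\subs{Proof of Theorem \ref{ThmC}.}
Here $u=1$, so $B_{(f,g,u),x}$ is generated by $B_{(f,g),x}$. Shrink $X$ so that all remarkable hyperplanes of $(f,g)$ are remarkable at $x$. The point $-\vartheta$ is a remarkable hyperplane of the single divisor $\operatorname{div}(f)-\operatorname{div}(g)$.

By \cite[Theorem 1.11]{CKSZ}, a remarkable hyperplane of an integral specialization of a tuple is the preimage of a remarkable hyperplane of the tuple. So $(-\vartheta,\vartheta)$ lies on a remarkable hyperplane of $(f,g)$ at $x$. This hyperplane is contained in $V(B_{(f,g),x})$ by Theorem \ref{lc}. Hence $\beta_{h,x}(-\vartheta)=0$ by \eqref{roots}. The last assertion follows from Theorem \ref{ThmB}. \hfill$\Box$

\subs{Proof of Theorem \ref{ThmD}.}
Let $F=(f,g,u)$. By Lemma \ref{poles}, \eqref{roots} and Theorem \ref{ThmB}, it suffices to show that every polar hyperplane of $Z^{\mot}_{F,x}$ is contained in $V(B_{F,x})$.

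Suppose $n=2$. Passing to an \'etale neighborhood of $x$ changes neither $Z^{\mot}_{F,x}$ nor $B_{F,x}$. So we may assume that the analytic branches of $D$ at $x$ are cut out by regular functions. Let $F'$ be the tuple of their reduced equations.

If there are at least two branches, every polar hyperplane of $Z^{\mot}_{F',x}$ is remarkable, by \cite[Theorem 1.13]{CKSZ}. If there is one branch, every pole other than $-1$ is the negative of a remarkable number, see \cite[\S1]{BPSZ}, and $-1$ comes from the branch itself. In both cases Theorem \ref{lc} shows that each polar hyperplane of $Z^{\mot}_{F',x}$ is the hyperplane of a boundary divisor at $x$.

Up to units, the entries of $F$ are monomials in those of $F'$. So $Z^{\mot}_{F,x}$ is obtained from $Z^{\mot}_{F',x}$ by a monomial substitution. This substitution turns a denominator belonging to $Q$ for $F'$ into one belonging to $Q$ for $F$. By (P1), each polar hyperplane of $Z^{\mot}_{F,x}$ is therefore $H_Q$ for a boundary divisor $Q$ at $x$. We conclude by Theorem \ref{lc} applied to $F$.

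Now suppose that $D$ is a hyperplane arrangement. Blowing up its dense edges in order of increasing dimension gives a log resolution \cite{STV}. So each polar hyperplane of $Z^{\mot}_{F,x}$ has the form
\[
\sum_i\operatorname{mult}_W(f_i)\,s_i+\operatorname{codim}W=0
\]
for a dense edge $W$ through $x$. Transversally to $W$, at a general point $y\in W$, the arrangement is central, essential and indecomposable. The multivariable $n/d$ theorem of Davis and Yang \cite[Theorem 1.5]{DY} says that, for any factorization of such an arrangement, this hyperplane lies in the zero locus of the Bernstein--Sato ideal. So it lies in $V(B_{F,y})$. Finally $V(B_{F,y})\subset V(B_{F,x})$ for $y$ near $x$, since a functional equation at $x$ holds on a neighborhood of $x$. \hfill$\Box$

\section{Examples}

We work at the origin of $\C^2$, with coordinates $z,w$. The first two functions and their resolution data are taken from \cite[\S6]{CKSZ}.

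\begin{example}\label{ex1}
Let $h=(z^2+w^3)/(w(z+w))$. The minimal log resolution of $fg$ has three exceptional curves:
\[
\begin{array}{c|ccc}
 &E_1&E_2&E_3\\ \hline
(\ord f,\ord g)&(2,2)&(3,2)&(6,4)\\
\nu_j&2&3&5\\
\chi(E_j^\circ)&-1&1&-1
\end{array}
\]
The contributions of $E_2$ and $E_3$ to $\{t_1^3t_2^2=1\}$ cancel. The monodromy tori of $(f,g)$ are thus
\[
\{t_1=1\},\quad\{t_2=1\},\quad\{t_1t_2=1\},\quad\{t_1t_2=-1\},\quad\{t_1^3t_2^2=-1\}.
\]
The third one contains $(\lambda,\lambda^{-1})$ for every $\lambda$, so membership in the monodromy support alone gives no information. Theorem \ref{spec} discards this torus and gives $\Eig_0(h)=\{1,-1\}$ and $\Eig_0(h^{-1})=\{1\}$.

It is shown in \cite{CKSZ} that the pole $-5/2$ is not a root of the polynomial $b^A_{h,0}$ of \cite{AGLN}. It is a root of $\beta_{h,0}$, coming from the line $6s_1+4s_2+5=0$.
\end{example}

\begin{example}
For $h=(z+w^3)^2/(zw)$ the remarkable numbers are $-1$, $1/2$ and $2$. By \cite{CKSZ}, none of Takeuchi's polynomials for $h$ vanishes at $-2$. By Theorem \ref{ThmC}, $(s-1)(2s+1)(s+2)$ divides $\beta_{h,0}(s)$.
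\end{example}

\begin{example}
The zero locus of $\omega$ has to be removed from the Milnor fiber. Take $h=z$ and $\omega=(z-w^2)\,dz\wedge dw$. The second exceptional curve has $(N,\nu^\omega)=(2,5)$, and it meets three components with data $(1,3)$, $(1,1)$ and $(0,2)$. The residue of the topological zeta function at $-5/2$ is
\[
\tfrac12\bigl(-1+2-\tfrac23+\tfrac12\bigr)=\tfrac5{12}\neq0.
\]
The ordinary Milnor fiber of $z$ is a disc, so its monodromy has no eigenvalue $-1$. The fiber $M_0$ is that disc with two points removed. The monodromy exchanges the two points, and $-1\in\Eig_0(h,\omega)$.
\end{example}

\end{document}
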